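\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\newtheorem{dfn}[lmm]{Definition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\io}{\iota}
\newcommand{\hb}{\hbar}
\newcommand{\ba}{\mathbf a}
\newcommand{\pa}{\langle\mathbf a\rangle}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Pn}{\mathbb P^{n-1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tC}{\widetilde{\mathcal C}}
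\newcommand{\oM}{\overline{\mathfrak M}}
\newcommand{\eu}{\mathbf e}
\newcommand{\ee}{\mathrm e}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantum Multiplication and the Mirror Formulas for\\
Annulus and Klein Bottle Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Popa and Zinger proved Walcher's mirror formulas for the annulus and Klein bottle
Gromov-Witten (GW) invariants of Calabi-Yau complete intersection threefolds.
We give a short proof of both formulas, including weight independence.
The two graph sums are first expressed through the operator of equivariant quantum
multiplication by the hyperplane class.
The annulus sum reduces to one matrix element of this operator,
and the Klein bottle sum to a ratio of two determinants.
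The only results quoted are Givental's one-point mirror theorem and
the string, divisor, and WDVV equations.
The equivariant two-point mirror theorem for Fano and Calabi-Yau complete intersections
is reproved along the way.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

The genus~0 GW-invariants of a projective complete intersection are governed by
a hypergeometric series, as predicted for the quintic in~\cite{CdGP} and proved
in~\cite{Gi96} and~\cite{LLY}.
For Calabi-Yau threefolds with a real structure, Walcher~\cite{W} proposed
localization sums that count annuli and Klein bottles and predicted their values.
The confirmation of these predictions is the main achievement of Popa and Zinger's
paper~\cite{PZ}.
Here we derive the same statements from the same definitions by a much shorter route.

We fix $n\ge2$ and a tuple $\ba=(a_1,\ldots,a_l)$ of positive integers, and set
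$$\pa=\prod_{k=1}^la_k,\qquad \ba!=\prod_{k=1}^la_k!,\qquad
\ba^{\ba}=\prod_{k=1}^la_k^{a_k},\qquad \nu=n-\sum_{k=1}^la_k.$$
We always assume that $\nu\ge0$.
If $\nu=0$, define $F_p$ and $I_p$ for $p\ge0$ by
\begin{equation}\label{F_e}
\begin{gathered}
F_0(w,q)=\sum_{d=0}^{\infty}q^d\,
\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_kw+r)}{\prod_{r=1}^d(w+r)^n},\\
I_p(q)=F_p(0,q),\qquad
F_{p+1}=\Big\{1+\frac qw\frac{\partial}{\partial q}\Big\}\frac{F_p}{I_p}\,,
\end{gathered}
\end{equation}
and let $J(q)$ be the coefficient of $w$ in the expansion of $F_0/I_0$ at $w=0$.
If $\nu>0$, put $I_p=1$ and $J=0$.
The \textsf{mirror map} is the change of variables $Q=q\,\ee^{J(q)}$.
With $D_q=q\frac{d}{dq}$ and $D_Q=Q\frac{d}{dQ}$, we have
$$I_1=1+D_qJ,\qquad D_q=I_1D_Q.$$

\subsection{Mirror formulas for annuli and Klein bottles}

Let $X_{\ba}\subset\Pn$ be a smooth Calabi-Yau complete intersection threefold of
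multi-degree~$\ba$ which is preserved by complex conjugation; thus, $\nu=0$ and $n=l+4$.
Its disk potential $Z_{disk}$, annulus invariants~$A_{2d}$, and one-point Klein bottle
invariants~$\tilde K_{2d}$ are given by the graph sums of~\cite{PZ}, which we reproduce in
Definitions~\ref{ann_dfn} and~\ref{klein_dfn}.
A priori, these sums are rational functions of the torus weights.

\begin{mythm}[{\cite[Theorem~3]{PZ}}]\label{ann_thm}
The series $Z_{disk}$ and the invariants $A_{2d}$ do not depend on the weights, and
\begin{equation}\label{ann_e}
D_Q\sum_{d=1}^{\infty}Q^dA_{2d}
=-\frac1{2\pa}\,\frac{I_1(q)}{I_2(q)}\,\big(D_Q^2Z_{disk}(Q)\big)^2.
\end{equation}
\end{mythm}

\begin{mythm}[{\cite[Theorem~4]{PZ}}]\label{klein_thm}
The invariants $\tilde K_{2d}$ do not depend on the weights, and
\begin{equation}\label{klein_e}
\sum_{d=1}^{\infty}Q^d\tilde K_{2d}=-D_Q\ln\big((1-\ba^{\ba}q)^{1/4}I_1(q)\big).
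\end{equation}
\end{mythm}

Both proofs take place in the twisted equivariant cohomology~$H$ of~$\Pn$.
It splits into the spaces $H_+$ and $H_-$ of even and odd functions of the hyperplane
class~$x$, and the operator~$M$ of quantum multiplication by~$x$ interchanges them.
We show that
\begin{equation}\label{idea_e}
D_Q\sum_{d=1}^{\infty}Q^dA_{2d}=-\frac12(M\be_2,\be_2),\qquad
\sum_{d=1}^{\infty}Q^d\tilde K_{2d}
=\frac14D_Q\ln\frac{\det(x^{-1}M|_{H_-})}{\det(x^{-1}M|_{H_+})}\,,
\end{equation}
where the vector $\be_2$ collects the contributions of disks.
This vector is a multiple of~$x$, which gives~\eqref{ann_e}.
The operator $x^{-1}M|_{H_+}$ is triangular in a basis of monomials, and the product of
the two determinants is read off from the Picard-Fuchs equation.
This gives~\eqref{klein_e}.

\subsection{Relation to earlier work}

The only proof of Theorems~\ref{ann_thm} and~\ref{klein_thm} that we know of is the
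original one.
It starts from a mirror formula for two-point invariants, Theorem~\ref{closed_thm} below,
established by the recursion and polynomiality method of~\cite{Z1}.
It continues with a series of relations among the structure coefficients of this formula
\cite[Section~5]{PZ}.
The Klein bottle case further requires explicit asymptotics of the hypergeometric series,
identities among the series~$I_p$ from \cite{ZaZ} and~\cite{Po}, and a long cancellation
\cite[Sections~7.2, 7.3]{PZ}.

A simpler approach to the first step is known.
Gholampour and Tseng~\cite{GhT} compute two-point invariants from the WDVV equation
and the Birkhoff factorization of~\cite{CG}.
Our proof of Theorem~\ref{closed_thm} is of this kind, with a short additional argument
for the negative powers of~$x$.
What is new here is the passage through~\eqref{idea_e}, which removes the later steps.
No relation among the structure coefficients or among the series~$I_p$ is used,
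and no coefficient of the asymptotic series is computed.

Several other ideas are borrowed, although they are all proved below.
The residue computation in Lemma~\ref{disk_lmm} is that of \cite[Lemma~6.2]{PZ},
a variant of which was found independently by Shende.
Lemma~\ref{asymp_lmm} is a one-variable form of the asymptotic solution in
\cite[Proposition~1.1]{Gi98}.
The resummation in Lemma~\ref{sum_lmm} is equivalent to \cite[Lemma~2.2(ii)]{Z2};
we obtain it by Lagrange inversion.
The involution that defines~$H_{\pm}$ is an equivariant counterpart of the parity operator in
\cite[Section~2.1]{W}, and traces twisted by that operator underlie Walcher's prediction.

It is useful to compare the Klein bottle sum with the loop term
$\frac12\sum R_{ii}\,du_i$ of Givental's genus~1 formula~\cite{Gi98}; see also~\cite{KL}.
The diagonal entries $R_{ii}$ are found by integration.
The Klein bottle sum involves only off-diagonal entries, and these are determined
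algebraically by $M$ and its first derivative.
This is why it collapses to determinants.

\subsection{Outline of the paper}

Section~\ref{equiv_sec} fixes the equivariant notation and states the two-point formula,
which is proved in Section~\ref{closed_sec}.
Section~\ref{three_sec} extracts the few facts about~$M$ needed for threefolds.
Theorems~\ref{ann_thm} and~\ref{klein_thm} are proved in
Sections~\ref{ann_sec} and~\ref{klein_sec}, which are independent of each other.
As in~\cite{PZ}, we work with the graph sums throughout and do not compare them with
intrinsically defined real invariants, such as those of~\cite{GeZ}.

\section{Equivariant Setting}
\label{equiv_sec}

\subsection{Closed GW-invariants}

Let the $n$-torus $\T$ act on $\Pn$ with weights $\al_1,\ldots,\al_n$, and let $\si_r$ be
their $r$-th elementary symmetric polynomial.
In terms of the equivariant hyperplane class~$x$,
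$$H^*_{\T}(\Pn)=\Q[\al,x]\Big/\prod_{k=1}^n(x-\al_k).$$
The classes of the $i$-th fixed point and of the diagonal are
$$\phi_i=\prod_{k\neq i}(x-\al_k),\qquad
\Delta=\sum_{p_1+p_2+r=n-1}(-1)^r\si_r\,x_1^{p_1}x_2^{p_2};$$
the indices in such sums are nonnegative.

Let $\cV$ be the vector bundle over the space of stable maps $\oM_{0,k}(\Pn,d)$ whose fiber
at $f\colon C\to\Pn$ is $\bigoplus_{r=1}^lH^0(C,f^*\mathcal O(a_r))$.
The sections vanishing at the $j$-th marked point form a subbundle~$\cV_j$,
and the equivariant Euler classes satisfy
\begin{equation}\label{euler_e}
\eu(\cV)=\pa\,\ev_j^*x^l\;\eu(\cV_j).
\end{equation}
With all push-forwards taken from $\oM_{0,2}(\Pn,d)$ and with $p\ge-l$, set
\begin{align*}
\cZ(x,\hb)&=1+\sum_{d\ge1}Q^d\,\ev_{1*}\frac{\eu(\cV_1)}{\hb-\psi_1},\qquad
\cZ_p(x,\hb)=x^{l+p}+\sum_{d\ge1}Q^d\,\ev_{1*}\frac{\eu(\cV_2)\,\ev_2^*x^{l+p}}{\hb-\psi_1},\\
\cZ^{(2)}&(x_1,x_2,\hb_1,\hb_2)=\frac{\pa x_1^l\Delta}{\hb_1+\hb_2}
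+\sum_{d\ge1}Q^d(\ev_1\times\ev_2)_*\frac{\eu(\cV)}{(\hb_1-\psi_1)(\hb_2-\psi_2)}.
\end{align*}

On the hypergeometric side, let
$$\cY(x,\hb)=\sum_{d\ge0}q^dY_d(x,\hb),\qquad
Y_d(x,\hb)=\frac{\prod_{k=1}^l\prod_{r=1}^{a_kd}(a_kx+r\hb)}
{\prod_{k=1}^n\prod_{r=1}^d(x-\al_k+r\hb)}\,.$$
Rational functions of $\hb$ are identified with their expansions in~$\hb^{-1}$.
The operator $\nabla=x+\hb D_q$ multiplies the coefficient of $q^d$ by $x+d\hb$,
so its negative powers make sense. Put
$$W_p=\nabla^p\cY\quad(p<0),\qquad W_0=\cY/I_0,\qquad W_p=(\nabla W_{p-1})/I_p\quad(p>0).$$
Finally, let $E=\ee^{-(Jx+\ka)/\hb}$, where $\ka=0$ if $\nu\ge2$, $\ka=\ba!\,q$ if $\nu=1$, and
$$\ka=\frac{\si_1}{I_0}\sum_{d\ge1}q^d\,\frac{\prod_{k}(a_kd)!}{(d!)^n}\sum_{r=1}^d\frac1r
\qquad\text{if }\nu=0.$$
Givental's mirror theorem \cite[Theorems 9.5, 10.7, 11.8]{Gi96} is the identity
\begin{equation}\label{mirror_e}
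\cZ=E\,W_0.
\end{equation}

\begin{mythm}[{\cite[Theorem~6]{PZ}}]\label{closed_thm}
For every $\ba$ with $\nu\ge0$,
\begin{equation}\label{closed_e1}
\cZ^{(2)}(x_1,x_2,\hb_1,\hb_2)=\frac{\pa}{\hb_1+\hb_2}
\sum_{p_1+p_2+r=n-1}(-1)^r\si_r\,\cZ_{p_1}(x_1,\hb_1)\,\cZ_{p_2-l}(x_2,\hb_2).
\end{equation}
There are series $\tC^{(r)}_{p,s}\in q\,\Q[\al][[q]]$, whose $q^d$-coefficients are symmetric
and homogeneous of degree $r-\nu d$, such that
\begin{equation}\label{closed_e2}
\cZ_p=x^lE\Big(W_p+\sum_{r=1}^p\sum_{s=0}^{p-r}\tC^{(r)}_{p,s}\,\hb^{p-r-s}W_s\Big)
\qquad\forall\,p\ge-l.
\end{equation}
They are computed recursively from the requirement that the expression in parentheses
differ from~$x^p$ only by negative powers of~$\hb$.
\end{mythm}

Our $x^lW_p$ is denoted by $\mathfrak D^p\cY_0$ in~\cite{PZ}.
The non-equivariant formulas of \cite[Theorems~1, 2, 5]{PZ} are the $\al=0$ case of
this theorem.

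\subsection{Real weights and the twisted pairing}
\label{pair_subs}

We use two choices of weights.
The \textsf{generic weights} are the independent variables $\al_1,\ldots,\al_n$.
The \textsf{real weights}, used only if $\nu=0$ and $n=l+4$, are given by
$$\al_{2k-1}=\la_k,\quad\al_{2k}=-\la_k\quad(1\le k\le m),\qquad
\al_n=0\ \text{ if $n$ is odd},$$
where $m=\lfloor n/2\rfloor\ge2$ and $\la_1,\ldots,\la_m$ are independent.
For $i\le2m$, define $\bar i$ by $\al_{\bar i}=-\al_i$.

In either case, let $\K$ be the field generated by the weights and let
$\al_1,\ldots,\al_N$ be the nonzero weights; thus, $N=n$ or $N=2m$. Set
$$P(x)=\prod_{k=1}^N(x-\al_k),\qquad H=\K[x]/(P),\qquad l'=l-n+N.$$
The ring $H$ is the quotient of $H_{\T}^*(\Pn)\otimes\K$ by the annihilator of~$x^l$.
The class $x$ is invertible in~$H$, and the pairing
\begin{equation}\label{pair_e}
(\eta,\ze)=\pa\int_{\Pn}x^l\eta\ze=\sum_{i=1}^Nw_i\,\eta(\al_i)\ze(\al_i),\qquad
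w_i=\frac{\pa\al_i^l}{\phi_i(\al_i)}=\frac{\pa\al_i^{l'}}{P'(\al_i)}\,,
\end{equation}
is nondegenerate on~$H$. Let $\{e_b\}$ and $\{e^b\}$ be dual bases.

\section{Proof of Theorem~\ref{closed_thm}}
\label{closed_sec}

\subsection{The quantum differential equation}

This subsection applies to both choices of weights.
For insertions $A_j=\psi^{b_j}\eta_j$, let
$$\langle A_1,\ldots,A_k\rangle_d=\int_{\oM_{0,k}(\Pn,d)}\eu(\cV)\prod_j\psi_j^{b_j}\ev_j^*\eta_j,
\qquad \cor{A_1,\ldots,A_k}=\sum_dQ^d\langle A_1,\ldots,A_k\rangle_d,$$
with $d=0$ omitted if $k=2$.
By~\eqref{euler_e}, these depend only on the images of the $\eta_j$ in~$H$.
Put $(\psi^b\eta)^-=\psi^{b-1}\eta$ for $b\ge1$ and $\eta^-=0$.
The string and divisor equations state that, for $d\ge1$,
\begin{align*}
\langle A_1,A_2,1\rangle_d&=\langle A_1^-,A_2\rangle_d+\langle A_1,A_2^-\rangle_d,\\
\langle A_1,A_2,x\rangle_d&=d\langle A_1,A_2\rangle_d
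+\langle xA_1^-,A_2\rangle_d+\langle A_1,xA_2^-\rangle_d.
\end{align*}
The WDVV equation states that $\sum_b\cor{A_1,A_2,e_b}\cor{e^b,A_3,A_4}$ is symmetric in
$A_1,\ldots,A_4$; see \cite{Gi96} and \cite[Section~1]{Gi98}.
This sum equals $\cor{A_1,A_2,\xi}$, where $\xi$ is the generating series for the
push-forwards by $\ev_1$ of $\eu(\cV_1)$ times the insertions $A_3$ and~$A_4$ at the other
two points.
In this form the equation is polynomial in~$\al$, so it remains valid for the real weights.

Define operators $M$ and $S=S(\hb)$ on $H$, with coefficients in $\K[[Q]]$ and
$\K[[\hb^{-1},Q]]$, by
$$(\ze,M\eta)=\cor{\ze,x,\eta},\qquad
(\ze,S\eta)=(\ze,\eta)+\cor{\tfrac{\ze}{\hb-\psi},\eta}.$$
The operator $M$ is self-adjoint, $M1=x$, and $M|_{Q=0}$ is multiplication by~$x$.
If $p\ge-l'$ and a polynomial $\eta$ represents $x^p\in H$, then
$x^l\eta$ and $x^{l+p}$ agree at all $n$ weights.
Thus, \eqref{euler_e} gives the following identities in~$H$:
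\begin{equation}\label{ZS_e}
\cZ=S1,\qquad \cZ_p=x^lSx^p\quad\forall\,p\ge-l'.
\end{equation}
The next lemma is standard; see \cite{Du} and \cite[Section~1]{Gi98}.

\begin{lmm}\label{qde_lmm}
For all $\eta\in H$ and $i,j\le N$,
\begin{gather}
\label{qde_e}(x+\hb D_Q)S\eta=SM\eta,\\
\label{two_e}\cZ^{(2)}(\al_i,\al_j,\hb_1,\hb_2)
=\frac{\pa^2\al_i^l\al_j^l}{\hb_1+\hb_2}\sum_b(Se_b)(\al_i,\hb_1)\,(Se^b)(\al_j,\hb_2).
\end{gather}
\end{lmm}

\begin{proof}
Let $A=\ze/(\hb-\psi)$. By the string and divisor equations,
$$\cor{\ze,1,\eta}=(\ze,\eta),\qquad \hb\cor{A,1,\eta}=(\ze,S\eta),\qquad
\hb\cor{A,x,\eta}=\big(\ze,(x+\hb D_Q)S\eta\big).$$
The WDVV equation for $A,1,x,\eta$ reads $\cor{A,1,M\eta}=\cor{A,x,\eta}$,
which is~\eqref{qde_e}.
For $A_1=\phi_i/(\hb_1-\psi)$, $A_2=\phi_j/(\hb_2-\psi)$, and $A_3=A_4=1$, it reads
$$\cor{A_1,A_2,1}=\sum_b\cor{A_1,1,e_b}\cor{A_2,1,e^b}.$$
After multiplication by $\hb_1\hb_2$, the left side is
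$(\hb_1+\hb_2)\cZ^{(2)}(\al_i,\al_j,\hb_1,\hb_2)$ by the string equation.
Since $(\phi_i,\eta)=\pa\al_i^l\eta(\al_i)$, this gives~\eqref{two_e}.
\end{proof}

For the generic weights, $\sum_be_b\otimes e^b=\Delta/(\pa x_2^l)$.
Thus, \eqref{closed_e1} follows from \eqref{two_e} and~\eqref{ZS_e}.

\subsection{The hypergeometric series}

In this subsection, the weights are generic.
Direct computation gives
\begin{gather}
\label{conj_e}E\circ\nabla\circ E^{-1}=I_1(x+\hb D_Q)+D_q\ka,\\
\label{PF_e}\prod_{k=1}^n(\nabla-\al_k)\,\cY
=\pa\nabla^l\Big(q\prod_{k=1}^l\prod_{r=1}^{a_k-1}(a_k\nabla+r\hb)\,\cY\Big);
\end{gather}
the second identity is the Picard-Fuchs equation.
Consider the $\K[\hb][[q]]$-module
$$\cN=\big\{E^{-1}S\xi:\ \xi\in H[\hb][[q]]\big\}.$$
We write $W\cong W'$ if $W-W'$ contains only negative powers of~$\hb$.

\begin{lmm}\label{birk_lmm}
The module $\cN$ contains $W_p$ for every $p\ge-l$.
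If $W\in\cN$ and $W\cong\eta$ with $\eta\in H$, then $S\eta=EW$.
\end{lmm}

\begin{proof}
By \eqref{conj_e} and~\eqref{qde_e}, $\nabla$ preserves~$\cN$.
By~\eqref{mirror_e}, $\cY\in\cN$. This settles the cases $p\ge0$.
For $-l\le p<0$, apply $\nabla^p$ to~\eqref{PF_e}.
The right side then lies in~$\cN$, while the left side is $\pm\si_n\nabla^p\cY$ plus a
combination of higher powers of $\nabla$ applied to~$\cY$.
So $W_p\in\cN$ by descending induction on~$p$.

For the second claim, write $W-E^{-1}S\eta=E^{-1}S\xi$ with $\xi\in H[\hb][[q]]$.
The left side is $\cong0$.
If $\xi\ne0$, the lowest $q$-coefficient of the right side is that of~$\xi$,
which is a nonzero polynomial in~$\hb$. Hence $\xi=0$.
\end{proof}

In view of~\eqref{ZS_e}, it remains to make the expression in parentheses
in~\eqref{closed_e2} congruent to~$x^p$.
If $p<0$, then $W_p\cong x^p$, because each $Y_d$ is bounded as $\hb\to\infty$.

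Suppose $p\ge0$, and treat $x$ as a free variable.
Assign degree~1 to $x,\hb,\al_k$ and degree~$\nu$ to~$q$.
For $s\ge0$, the series $W_s$ is symmetric in~$\al$, is homogeneous of degree~$s$,
and equals $x^s$ at $q=0$.
A homogeneous series of degree~$p$ is a sum of terms $c\,\hb^{p-r-s}x^s$ with
$c\in\Q[\al][[q]]$ of degree~$r$; we order these terms lexicographically by~$(r,s)$.
The $r=0$ part of $W_s$ is $x^sF_s(x/\hb,q)/I_s$ if $\nu=0$ and $x^s$ if $\nu>0$.
So the first term of $W_s$ is~$x^s$, and subtracting $c\,\hb^{p-r-s}W_s$ removes the term
$c\,\hb^{p-r-s}x^s$ without changing the earlier ones.
Starting from~$W_p$, remove in order the finitely many terms with $r\ge1$ and $r+s\le p$.
Each coefficient~$c$ that occurs is symmetric in~$\al$ and divisible by~$q$,
and the result is $\cong x^p$.
This completes the proof of Theorem~\ref{closed_thm}.

\section{Some Consequences for Threefolds}
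\label{three_sec}

From now on, $\nu=0$, $n=l+4$, and the weights are real.
Thus, $P$ is even of degree~$2m$ and $l'=2m-4$.
By \eqref{pair_e} and the Residue Theorem,
\begin{equation}\label{moments_e}
(x^p,x^s)=\begin{cases}0,&\text{if }4-2m\le p+s\le2;\\ \pa,&\text{if }p+s=3.\end{cases}
\end{equation}
Let $\io$ be the involution $\eta(x)\mapsto\eta(-x)$ of~$H$, with eigenspaces $H_+$ and~$H_-$.
Since $w_{\bar i}=-w_i$,
$$(\io\eta,\ze)=-(\eta,\io\ze).$$
In particular, the pairing identifies $H_-$ with the dual of~$H_+$.
The $m$ monomials $x^p$ with $p$ even and $4-2m\le p\le2$ form a basis of~$H_+$.

For $i\le2m$, define the $H$-valued series $S_i(\hb)$ by
$(S_i(\hb),\eta)=(S\eta)(\al_i,\hb)$ for all $\eta\in H$.
Lemma~\ref{qde_lmm} becomes
\begin{gather}
\label{qde_e2}(\al_i+\hb D_Q)S_i=MS_i,\\
\label{two_e2}\cZ^{(2)}(\al_i,\al_j,\hb_1,\hb_2)
=\pa^2\al_i^l\al_j^l\,\frac{\big(S_i(\hb_1),S_j(\hb_2)\big)}{\hb_1+\hb_2}\,.
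\end{gather}
Equation~\eqref{qde_e2} expresses $\al_i+d\hb-x$ times the $Q^d$-coefficient of~$S_i$ through
the earlier coefficients.
So all coefficients are rational in~$\hb$, with poles only at the points $(\al_j-\al_i)/d$.

\begin{lmm}\label{parity_lmm}
We have $\io M=-M\io$ and $S_{\bar i}(-\hb)=-\io S_i(\hb)$.
\end{lmm}

\begin{proof}
By \eqref{ZS_e} and~\eqref{closed_e2}, for $p\ge4-2m$ the series $Sx^p$ is given by an
expression which is symmetric in~$\al$ and homogeneous of degree~$p$ in $(x,\hb,\al)$.
Negating all real weights only permutes them.
Therefore, $(Sx^p)(-x,-\hb)=(-1)^p(Sx^p)(x,\hb)$, and so
$$(S_{\bar i}(-\hb),\eta)=(S_i(\hb),\io\eta)=-(\io S_i(\hb),\eta)\qquad\forall\,\eta\in H.$$
By~\eqref{qde_e}, $Mx^p$ is the coefficient of $\hb^0$ in $(x+\hb D_Q)Sx^p$,
so it has the parity of~$x^{p+1}$.
\end{proof}

\begin{lmm}\label{M_lmm}
We have $(Mx,x)=\pa I_2/I_1$ and $\det(x^{-1}M|_{H_+})=I_1^{2-m}$.
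\end{lmm}

\begin{proof}
Since $\si_1=0$, the series $\ka$ and $\tC^{(1)}_{p,s}$ vanish. Thus,
\begin{equation}\label{low_e}
Sx^p=EW_p\quad(4-2m\le p\le1),\qquad S\big(x^2-\tC^{(2)}_{2,0}\big)=EW_2.
\end{equation}
By \eqref{qde_e} and~\eqref{conj_e}, $S(I_1Mx^p)=E\nabla W_p$ for $4-2m\le p\le1$.
As $S$ is injective, it follows that
$$I_1Mx^p=x^{p+1}\quad(4-2m\le p\le-2),\qquad I_1Mx=I_2\big(x^2-\tC^{(2)}_{2,0}\big).$$
The last identity and~\eqref{moments_e} give the first claim.

By the proof of Lemma~\ref{parity_lmm}, $Mx^2$ is an odd polynomial in~$x$ of degree at most~3.
Its $x^3$-coefficient is~1, by~\eqref{moments_e} and $(Mx^2,1)=(x^2,M1)=(x^2,x)$.
Since also $M1=x$, the operator $x^{-1}M$ is triangular in the monomial basis of~$H_+$.
Its diagonal entries are $1$ for $p=0,2$ and $1/I_1$ for the $m-2$ negative exponents.
\end{proof}

\section{Annulus Invariants}
\label{ann_sec}

\subsection{Graph-sum definition}

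In this section, $i$ and $j$ run over $1,\ldots,2m$, while $\ga$, $\de$, $s$, and $t$
run over the positive odd integers.
If some $a_k$ is even, let $\cD_{i,\ga}=0$. Otherwise, let
$$\cD_{i,\ga}=\frac{2\prod_{k=1}^l(a_k\ga)!!}
{\ga\prod\limits_{\substack{1\le k\le n,\ s\le\ga\\(k,s)\ne(i,\ga)}}
\big(\frac s\ga\al_i-\al_k\big)}\Big(\frac{\al_i}{\ga}\Big)^{(n\ga+l+2)/2}.$$

\begin{dfn}[{\cite[Section~6.1]{PZ}}]\label{ann_dfn}
The disk potential and the annulus invariants of $X_{\ba}$ are given by
\begin{align*}
Z_{disk}(Q)&=\sum_{i,\ga}Q^{\ga/2}\,\frac{\cD_{i,\ga}}{\al_i^l}\,\cZ_0(\al_i,2\al_i/\ga),\\
\sum_{d\ge1}Q^dA_{2d}&=-\frac1{2\pa^2}\sum_{i,j,\ga,\de}Q^{(\ga+\de)/2}\,
\frac{\cD_{i,\ga}\cD_{j,\de}}{\al_i^l\al_j^l}\,
\frac{\cZ^{(2)}(\al_i,\al_j,\hb_1,\hb_2)}{\hb_1\hb_2}
\bigg|_{\hb_1=\frac{2\al_i}\ga,\ \hb_2=\frac{2\al_j}\de}.
\end{align*}
\end{dfn}

The first sum agrees with the geometric disk counts by~\cite{PSW} for the quintic and by
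work of Shende in general, as reported in \cite[Section~6.1]{PZ}.
Only the sum itself enters the proof.

\subsection{Proof of Theorem~\ref{ann_thm}}

We may assume that every $a_k$ is odd, as both sums vanish otherwise.
The point $2\al_i/\ga$ is not of the form $(\al_j-\al_i)/d$, so we can define
$$\be_b=\sum_{i,\ga}Q^{\ga/2}\,\cD_{i,\ga}\,\hb^{-b}S_i(\hb)\Big|_{\hb=2\al_i/\ga}\,.$$
Since $\al_i/\hb=\ga/2$ in each term, \eqref{qde_e2} gives $D_Q\be_b=M\be_{b+1}$. Therefore,
\begin{equation}\label{DZ_e}
Z_{disk}=(\be_0,1),\qquad D_QZ_{disk}=(\be_1,x),\qquad D_Q^2Z_{disk}=(M\be_2,x).
\end{equation}
Equation~\eqref{qde_e2} and the self-adjointness of $M$ also give
$$\Big\{\frac{\al_i}{\hb_1}+\frac{\al_j}{\hb_2}+D_Q\Big\}
\frac{\big(S_i(\hb_1),S_j(\hb_2)\big)}{\hb_1+\hb_2}
=\frac{\big(MS_i(\hb_1),S_j(\hb_2)\big)}{\hb_1\hb_2}\,.$$
At $(\hb_1,\hb_2)=(2\al_i/\ga,2\al_j/\de)$, the operator in braces multiplies the
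$Q^d$-coefficient by $d+(\ga+\de)/2\ne0$.
In particular, \eqref{two_e2} is regular at this point, even if $\hb_1+\hb_2$ vanishes there.
Summing over $i,j,\ga,\de$, we obtain
\begin{equation}\label{DA_e}
D_Q\sum_{d\ge1}Q^dA_{2d}=-\frac12(M\be_2,\be_2).
\end{equation}

\begin{lmm}\label{disk_lmm}
There is a series $c\in\K[[Q^{1/2}]]$ such that $\be_2=c\,x$. Furthermore,
\begin{equation}\label{disk_e}
Z_{disk}(Q)=\frac2{I_0(q)}\sum_tq^{t/2}\,\frac{\prod_{k=1}^l(a_kt)!!}{(t!!)^n}\,.
\end{equation}
\end{lmm}

\begin{proof}
The function
$$G_t(z)=\frac{2\prod_{k=1}^l(a_kt)!!}{z\prod_{k=1}^n\prod_{s\le t}(s-\al_k/z)}$$
is odd, is $O(1/z)$ at infinity, and vanishes at $z=0$ to order $m(t+1)-1\ge2m-1$.
Its poles are simple and lie at the points $\al_i/\ga$ with $\ga\le t$.
From the definitions,
$$\cD_{i,\ga}=\Res_{z=\al_i/\ga}G_{\ga}(z),\qquad
G_{\ga+2d}(z)=G_{\ga}(z)\,Y_d(\ga z,2z).$$
At $(x,\hb)=(\ga z,2z)$, we have $Q^{\ga/2}E=q^{\ga/2}$ and $x+d\hb=(\ga+2d)z$.
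So \eqref{low_e} gives, for $4-2m\le p\le0$,
$$(\be_b,x^p)=I_0^{-\de_{p,0}}\sum_tq^{t/2}\,\frac{t^p}{2^b}
\sum_{i}\sum_{\ga\le t}\Res_{z=\al_i/\ga}z^{p-b}G_t(z).$$
For $b=p=0$, the Residue Theorem turns this into~\eqref{disk_e}.
For $b=2$, there is no residue at $0$ or at~$\infty$, and so $(\be_2,x^p)=0$.

Since $G_{\ga}$ is odd, $\cD_{\bar i,\ga}=\cD_{i,\ga}$.
Thus, $\be_2$ takes values in~$H_-$ by Lemma~\ref{parity_lmm}.
The vectors of $H_-$ orthogonal to the $m-1$ even monomials $x^{4-2m},\ldots,x^0$ form a line.
By~\eqref{moments_e}, this line is spanned by~$x$.
\end{proof}

By~\eqref{DZ_e} and this lemma, $D_Q^2Z_{disk}=c\,(Mx,x)$.
So the right side of~\eqref{DA_e} equals
$$-\frac12c^2(Mx,x)=-\frac{(D_Q^2Z_{disk})^2}{2(Mx,x)}\,.$$
Together with Lemma~\ref{M_lmm}, this gives~\eqref{ann_e}.
Weight independence follows from \eqref{ann_e} and~\eqref{disk_e}.

\section{Klein Bottle Invariants}
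\label{klein_sec}

\subsection{Graph-sum definition}

The $Q$-coefficients of the series below are rational functions, and residues are taken
coefficient by coefficient.

\begin{dfn}[{\cite[Definition~7.1]{PZ}}]\label{klein_dfn}
The one-point Klein bottle invariants of $X_{\ba}$ are given by
\begin{align*}
\sum_{d\ge1}Q^d\tilde K_{2d}
={}&\frac{(-1)^{l+1}}{\pa}\sum_{i=1}^{2m}\frac1{\al_i^{2l}\phi_i(\al_i)}
\sum_{B\ge0}\ \sum_{p_1+\cdots+p_{B+3}=B}
\Res_{\hb_1=0}\Res_{\hb_2=0}
\frac{(-1)^{p_1}\cZ^{(2)}(\al_i,\al_{\bar i},\hb_1,\hb_2)}{p_1!\,p_2!\,\hb_1^{p_1+1}\hb_2^{p_2+1}}\\
&\qquad\times\Res_{\hb=0}\frac{(-1)^{p_3}\cZ_1(\al_i,\hb)}{p_3!\,\hb^{p_3+1}}
\times\prod_{b=4}^{B+3}\Res_{\hb=0}\frac{(-1)^{p_b}\big(\cZ(\al_i,\hb)-1\big)}{p_b!\,\hb^{p_b}}\,.
\end{align*}
\end{dfn}

\subsection{Some preliminaries}

The operator $M|_{Q=0}$ has the distinct eigenvalues $\al_1,\ldots,\al_{2m}$.
Hence $M$ is diagonalizable over $\K[[Q]]$, with eigenvalues $\mu_i\in\al_i+Q\K[[Q]]$.
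Define $u_i\in Q\K[[Q]]$ by $D_Qu_i=\mu_i-\al_i$.
By Lemma~\ref{parity_lmm}, $\mu_{\bar i}=-\mu_i$ and $u_{\bar i}=-u_i$.

\begin{lmm}\label{asymp_lmm}
The coefficients of $R_i(\hb)=\ee^{-u_i/\hb}S_i(\hb)$ are regular at $\hb=0$.
If $R_i=v_i+\hb v_i'+O(\hb^2)$, then
\begin{equation}\label{v_e}
Mv_i=\mu_iv_i,\qquad D_Qv_i=(M-\mu_i)v_i',\qquad
(v_i,v_j)=\de_{ij}/w_i,\qquad \io v_i=-v_{\bar i}.
\end{equation}
\end{lmm}

\begin{proof}
By~\eqref{qde_e2},
\begin{equation}\label{R_e}
\hb D_QR_i=(M-\mu_i)R_i.
\end{equation}
Let $\{\xi_j\}$ be a basis of $H[[Q]]$ with $M\xi_j=\mu_j\xi_j$, and put $\rho_j=(R_i,\xi_j)$.
Then
$$(\hb D_Q+\mu_i-\mu_j)\rho_j=\hb\,(R_i,D_Q\xi_j).$$
The $Q^0$-coefficient of $R_i$ does not depend on~$\hb$.
Suppose that $d\ge1$ and that the coefficients of $R_i$ below degree~$d$ are regular at $\hb=0$.
Since $D_Q\xi_j$ is divisible by~$Q$, the $Q^d$-coefficient of $(R_i,D_Q\xi_j)$ is regular.
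For $j\ne i$, the $Q^d$-coefficient of $\rho_j$ is thus a regular function divided by
$d\hb+\al_i-\al_j$.
For $j=i$, the factor $\hb$ cancels, and it is a regular function divided by~$d$.
This proves regularity.

The first two identities in~\eqref{v_e} are the coefficients of $\hb^0$ and $\hb^1$
in~\eqref{R_e}.
As $M$ is self-adjoint, they imply that $(v_i,v_j)=0$ for $i\ne j$ and that $D_Q(v_i,v_i)=0$.
At $Q=0$, we have $v_i(\al_j)=\de_{ij}/w_i$, and so $(v_i,v_i)=1/w_i$.
The last identity follows from Lemma~\ref{parity_lmm}.
\end{proof}

\begin{lmm}\label{sum_lmm}
The sum in Definition~\ref{klein_dfn} equals $-\sum_{i=1}^{2m}w_i\mu_i\,(v_i',v_{\bar i})$.
\end{lmm}

\begin{proof}
Fix $i$, and define $f\in Q\K[[t,Q]]$ and $g\in\K[[t,Q]]$ by
\begin{align*}
f(t)&=\Res_{\hb=0}\ee^{-t/\hb}\big(\cZ(\al_i,\hb)-1\big),\\
g(t)&=\Res_{\hb_1=0}\Res_{\hb_2=0}
\frac{\ee^{-t/\hb_1+t/\hb_2}\cZ^{(2)}(\al_i,\al_{\bar i},\hb_1,\hb_2)}{\hb_1\hb_2}
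\times\Res_{\hb=0}\frac{\ee^{-t/\hb}\cZ_1(\al_i,\hb)}{\hb}\,.
\end{align*}
The sum over $p_1,\ldots,p_{B+3}$ in Definition~\ref{klein_dfn} is the coefficient of $t^B$
in~$gf^B$.
Since $\cZ(\al_i,\hb)=\ee^{u_i/\hb}(R_i,1)$,
$$t-f(t)=-\Res_{\hb=0}\ee^{(u_i-t)/\hb}(R_i,1)=(t-u_i)\,h(t),$$
where $h$ is a unit of $\K[[t,Q]]$ with $h(u_i)=(v_i,1)$.
Working in $\K((t))[[Q]]$, we find that the sum over~$B$ is
$$\sum_{B\ge0}\Res_{t=0}\frac{gf^B}{t^{B+1}}=\Res_{t=0}\frac g{t-f}
=\Res_{t=0}\frac{g/h}{t-u_i}=\frac{g(u_i)}{(v_i,1)}\,.$$
By \eqref{two_e2} and $u_{\bar i}=-u_i$, the first factor of $g(u_i)$ is
$$(-1)^l\pa^2\al_i^{2l}\Res_{\hb_1=0}\Res_{\hb_2=0}
\frac{\big(R_i(\hb_1),R_{\bar i}(\hb_2)\big)}{\hb_1\hb_2(\hb_1+\hb_2)}
=(-1)^l\pa^2\al_i^{2l}\,(v_i',v_{\bar i}).$$
By~\eqref{ZS_e}, the second factor is
$\al_i^l(v_i,x)=\al_i^l(v_i,M1)=\al_i^l\mu_i(v_i,1)$.
The claim now follows from the formula for $w_i$ in~\eqref{pair_e}.
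\end{proof}

\subsection{Proof of Theorem~\ref{klein_thm}}

The operator $x^{-1}M$ preserves $H_+$ and~$H_-$ and is the identity at $Q=0$.
Let $d_{\pm}=\det(x^{-1}M|_{H_{\pm}})$.

\begin{prp}\label{det_prp}
The Klein bottle invariants satisfy
$$\sum_{d\ge1}Q^d\tilde K_{2d}=-\frac14\tr\big(\io M^{-1}D_QM\big)
=\frac14D_Q\ln\frac{d_-}{d_+}\,.$$
\end{prp}

\begin{proof}
Differentiate $Mv_i=\mu_iv_i$ and pair the result with~$v_{\bar i}$,
which has eigenvalue~$-\mu_i$. By~\eqref{v_e},
$$\big((D_QM)v_i,v_{\bar i}\big)=2\mu_i\,(D_Qv_i,v_{\bar i})=-4\mu_i^2\,(v_i',v_{\bar i}).$$
The bases $\{v_i\}$ and $\{w_iv_i\}$ are dual, and $(\io\eta,v_i)=(\eta,v_{\bar i})$. Therefore,
$$\tr\big(\io M^{-1}D_QM\big)=\sum_iw_i\big((D_QM)v_i,M^{-1}v_{\bar i}\big)
=4\sum_iw_i\mu_i\,(v_i',v_{\bar i}).$$
Along with Lemma~\ref{sum_lmm}, this gives the first equality.
The second holds because $M^{-1}D_QM=(x^{-1}M)^{-1}D_Q(x^{-1}M)$ has trace
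$D_Q\ln d_{\pm}$ on~$H_{\pm}$.
\end{proof}

We know $d_+$ from Lemma~\ref{M_lmm}, so it remains to find $d_+d_-=\prod_i(\mu_i/\al_i)$.
By~\eqref{mirror_e},
$$\cY(\al_i,\hb)=\ee^{(J\al_i+u_i)/\hb}\,I_0\cdot(R_i,1),$$
and $I_0\cdot(R_i,1)$ is regular and invertible at $\hb=0$.
Moving the exponential past $\al_i+\hb D_q$ turns this operator into $I_1\mu_i+\hb D_q$.
We do so in~\eqref{PF_e}, cancel the exponential, and set $\hb=0$. This gives
$$\prod_{k=1}^n(I_1\mu_i-\al_k)=\ba^{\ba}q\,(I_1\mu_i)^n.$$
If $n$ is odd, we also cancel one factor of~$I_1\mu_i$.
The $2m$ distinct series $I_1\mu_i$ are thus the roots of the polynomial
$P(z)-\ba^{\ba}q\,z^{2m}$.
Its leading coefficient is $1-\ba^{\ba}q$ and its constant term is $\al_1\cdots\al_{2m}$.
Hence
$$d_+d_-=\frac1{(1-\ba^{\ba}q)\,I_1^{2m}}\,,\qquad
\frac{d_-}{d_+}=\frac{d_+d_-}{I_1^{4-2m}}=\frac1{(1-\ba^{\ba}q)\,I_1^4}\,.$$
Proposition~\ref{det_prp} now gives~\eqref{klein_e}.
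The right side of~\eqref{klein_e} does not involve the weights,
so Theorem~\ref{klein_thm} is proved.

\begin{rmk}
The signs can be checked directly in the lowest degree for the quintic.
Only $B=0$ contributes to~$\tilde K_2$, and the line through the fixed points $i$ and $\bar i$
gives $\cZ^{(2)}(\al_i,\al_{\bar i},0,0)=\frac{225}4\al_i^4Q$ modulo~$Q^2$.
So Definition~\ref{klein_dfn} yields
$\tilde K_2=\frac{45}4\sum_i\al_i^4/\phi_i(\al_i)=\frac{45}4$.
Since $I_1=1+770q+\ldots$, formula~\eqref{klein_e} yields $\frac{5^5}4-770=\frac{45}4$ as well.
\end{rmk}

\end{document}
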